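\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\zee}{\mathbb{Z}}
\newcommand{\arr}{\mathbb{R}}
\newcommand{\cee}{\mathbb{C}}
\newcommand{\tX}{\widetilde{X}}

\begin{document}

\title{Knotted surfaces in simply connected 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Fintushel--Stern and Mark, a symplectic surface with simply connected complement, genus $g\geq 1$ and self-intersection at least $2-2g$ has infinitely many copies that are topologically equivalent and smoothly distinct. We show that in large genus neither the symplectic hypotheses nor the bound on the self-intersection is needed. In any closed simply connected smooth 4-manifold with $b_2\geq 5$, every surface with simply connected complement has infinitely many such copies once its genus exceeds a quadratic function of its homology class. With no assumption on $b_2$, the same holds after adding a suitable number of trivial handles.

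The proof constructs surfaces that contain the zero circles of a near-symplectic form and are symplectic elsewhere, and embeds their exteriors in closed symplectic manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Rim surgery, due to Fintushel and Stern \cite{FSrim}, ties a knot $K\subset S^3$ into a surface $\Sigma\subset X^4$ along a simple closed curve. If $X\setminus\Sigma$ is simply connected, the new surface $\Sigma_K$ is topologically isotopic to $\Sigma$, and the difficulty is to tell the two apart smoothly. Fintushel and Stern did this for symplectic surfaces of genus $g\geq1$ and nonnegative self-intersection. Mark \cite[Theorem 1.1]{Mark} lowered the bound on the self-intersection to $2-2g$. In both proofs the symplectic structure on $X$ supplies a nonzero invariant, which rim surgery multiplies by the Alexander polynomial of $K$.

We treat arbitrary smooth surfaces in 4-manifolds that need have no symplectic structure and no nonzero gauge-theoretic invariant. Unless otherwise stated, surfaces are closed, connected, oriented and smoothly embedded.

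\begin{theorem}\label{mainthm}
Let $X$ be a closed, simply connected, smooth 4-manifold with $b_2(X)\geq5$, and fix a norm on $H_2(X;\arr)$. There is a constant $C$ with the following property. Let $\Sigma_0\subset X$ be any surface such that
\begin{itemize}
\item $\pi_1(X\setminus\Sigma_0)=1$, and
\item the genus of $\Sigma_0$ is at least $C\,\|[\Sigma_0]\|^2$.
\end{itemize}
Then there are surfaces $\Sigma_1,\Sigma_2,\ldots\subset X$, all topologically isotopic to $\Sigma_0$, such that the exteriors of $\Sigma_0,\Sigma_1,\Sigma_2,\ldots$ are pairwise nondiffeomorphic. In particular no two of the pairs $(X,\Sigma_n)$ are diffeomorphic.
\end{theorem}

\begin{theorem}\label{stabthm}
Let $X$ be any closed smooth 4-manifold and $\Sigma\subset X$ any surface with simply connected complement. For infinitely many $k$, the conclusion of Theorem \ref{mainthm} holds for the surface obtained by adding $k$ trivial handles to $\Sigma$.
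\end{theorem}

A surface with simply connected complement is determined up to topological isotopy by its genus and homology class \cite{Boyer}. So Theorem \ref{mainthm} says that in each primitive class, all but finitely many of these topological types have infinitely many smooth forms. A quadratic threshold is the natural one. If $b^+(X)>1$ and $X$ has a nonzero Seiberg--Witten invariant, a surface in a class $\alpha$ of positive square has $2g-2\geq\alpha^2$. On a cone $\alpha^2\geq\epsilon\|\alpha\|^2$ the threshold is then within a constant factor of the minimal genus.

Rim surgery has been extended to other fundamental groups \cite{Finashin,KR} and to the 4-ball \cite{JMZ}; see \cite{BSun,Zhang} for recent refinements. Other methods give exotic nullhomologous tori \cite{HS}, exotic spheres with simply connected complement in certain connected sums \cite{AKMR}, and exotic projective planes in $S^4$ \cite{Miyazawa}. To our knowledge, the earlier constructions with simply connected complement all require the ambient manifold to be of a special kind.

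The proof has two parts. A near-symplectic form is a closed 2-form that is symplectic away from some circles, on which it vanishes. We call a surface \emph{folded symplectic} if it contains these circles, in a standard way, and is symplectic elsewhere; the precise definitions are in Section \ref{nssec}.

\begin{theorem}\label{foldthm}
Let $\Sigma_0$ be a folded symplectic surface of genus $g\geq1$ in a closed near-symplectic 4-manifold $X$. Suppose that $\pi_1(X\setminus\Sigma_0)=1$ and that no single zero circle separates $\Sigma_0$. Then the conclusion of Theorem \ref{mainthm} holds.
\end{theorem}

The zero set may be empty and the self-intersection is unrestricted, so this contains the theorem of Mark quoted above. Most of the paper is devoted to the second part, which says that such surfaces are abundant.

\begin{theorem}\label{existthm}
Let $X$ be a closed, simply connected, smooth 4-manifold and $\alpha\in H_2(X;\zee)$ a primitive class. For infinitely many $g$, there are an orientation of $X$, a near-symplectic form, and a surface of genus $g$ in the class $\alpha$ that satisfy the hypotheses of Theorem \ref{foldthm}. If $b_2(X)\geq5$ this is so for every $g\geq C\|\alpha\|^2$, with $C$ independent of $\alpha$.
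\end{theorem}

\subsection*{Outline of proof of Theorem \ref{mainthm}}
We replace $\Sigma_0$ by a folded symplectic surface of the same genus and class, and perform rim surgery on that. The boundary of its exterior carries a foliation on whose leaves a perturbation of the form is positive. The exterior therefore embeds in closed symplectic manifolds, where the Seiberg--Witten invariants detect rim surgery.

To find the surface, we use a broken Lefschetz pencil to build two immersed symplectic surfaces $D_+$ and $D_-$ bounded by the zero circles. Their union, with the orientation of $D_-$ reversed, is a closed immersed surface. Its positive double points can be resolved symplectically. Its negative double points, where $D_+$ meets $D_-$, can each be cancelled against a positive one by a symplectic tube running across a zero circle. The main issue is thus to have enough positive double points. We obtain them from a local model that puts a kink into every one of a family of mutually tangent curves. The cost of the model does not depend on the number of curves, and we insert it into an arrangement of conics with many tangencies.

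\begin{remark}
One would like the conclusion of Theorem \ref{mainthm} for every surface of positive genus with simply connected complement. We do not prove this: in small genus our results apply only to the topological types covered by Theorem \ref{foldthm}. We obtain all large genera also when $X$ is indefinite with $b_2=4$ (Remark \ref{fourremark}), but for the other manifolds with $b_2\leq4$ only the infinitely many genera of Theorem \ref{stabthm}.
\end{remark}

\subsection*{Organization}
Section \ref{backgroundsec} sets up the local operations on immersed surfaces. Section \ref{rimsec} proves Theorem \ref{foldthm}. Section \ref{pencilsec} constructs immersed surfaces bounded by the zero circles. Section \ref{gainsec} produces the extra double points, controls the genus, and completes the proofs.

\section{Background and Preliminary Results}\label{backgroundsec}

\subsection{Near-symplectic forms and configurations}\label{nssec}
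On $S^1\times B^3$, with $B^3$ a small ball, use coordinates $(t,x,y,z)$. Let $(r,\phi)$ be polar coordinates in the $(x,y)$-plane and put $Q=z^2-r^2/2$. For a constant $c>0$ and a function $h>0$, the closed form
\begin{equation}\label{model}
\omega=h(t,Q)\,dt\wedge dQ+c\,d(zr^2)\wedge d\phi
\end{equation}
has $\omega^2=2ch(4z^2+r^2)\,dt\wedge dx\wedge dy\wedge dz$. This is the usual model for an untwisted zero circle \cite{ADK}, in the toric coordinates of \cite{GS}. Let $A$ be the annulus $\{r=0\}$ and $A_\pm=A\cap\{\pm z\geq0\}$. The restriction of $\omega$ to $A$ is $2hz\,dt\wedge dz$.

In this paper a \emph{near-symplectic form} on an oriented 4-manifold $X$ is a closed 2-form with $\omega^2>0$ outside a finite, possibly empty, union $\Gamma$ of circles, near each of which it has the form \eqref{model}. A surface is \emph{folded symplectic} if it coincides with $A$ near each circle of $\Gamma$ and is symplectic away from $\Gamma$.

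A \emph{configuration} $D=D_+\cup D_-$ consists of two compact immersed surfaces, possibly disconnected, each with boundary $\Gamma$. We require that $D_\pm$ coincide with $A_\pm$ near $\Gamma$ and be symplectic elsewhere, and we orient both by $\omega$. We say that the sheets of $D_\pm$ have \emph{sign} $\pm$. Each multiple point of $D\setminus\Gamma$ must be either a \emph{node}, that is, a positive transverse double point, or a \emph{star}, where in a Darboux chart $D$ is a union of complex lines through the origin. Components and connectedness always refer to the abstract surfaces. A node is \emph{pure} if its branches have the same sign and \emph{mixed} otherwise.

Gluing $D_+$ to $-D_-$ along $\Gamma$ gives a closed oriented immersed surface. Write $[D]$, $\chi(D)$ and $e(D)$ for its homology class, Euler characteristic and normal Euler number. If the multiple points are $p$ pure and $q$ mixed nodes, set
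\[
\delta(D)=p-q,\qquad g(D)=1+p-\chi(D)/2 .
\]
Pure and mixed nodes are the positive and negative double points of the closed surface, so
\begin{equation}\label{square}
[D]^2=e(D)+2\delta(D).
\end{equation}

We use two standard local facts.
\begin{enumerate}
\item[(L1)] Suppose symplectic surfaces $P$, $P'$ meet in a node, and $P''$ is a disk $\omega$-orthogonal to $P$ there. Then $P'$ can be isotoped in a small ball, through symplectic surfaces having no other intersection with $P$, to agree with $P''$ near the node \cite[Lemma 2.3]{Gompf}. In particular any node can be made a star.
\item[(L2)] Let $\ell_1(s),\ldots,\ell_n(s)$ be a smooth family of distinct complex lines through $0\in\cee^2$, constant for $|s|$ large. The surfaces $\{p: p\in\ell_i(\epsilon\log|p|)\}$ are symplectic for small $\epsilon$. So the directions of a union of lines can be changed at will, either near $0$ or near infinity.
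\end{enumerate}

\subsection{Blocks and parallel copies}
Suppose $D$ is changed to $D'$ inside a ball $B$. Call the change \emph{tame} if $B\setminus D$ deformation retracts to $\partial B\setminus D$ and $\pi_1(\partial B\setminus D)\to\pi_1(B\setminus D')$ is onto. By van Kampen's theorem a tame change induces a surjection
\[
\pi_1(X\setminus D)\longrightarrow\pi_1(X\setminus D')
\]
taking meridians to meridians. Thus a central meridian remains central.

A \emph{block} is a near-symplectic form on $\cee^2$ with a noncompact configuration $G$ such that, for some ball $B$ about the origin,
\begin{itemize}
\item outside $B$ the form is standard and $G$ is a union of complex lines through the origin, the \emph{ends} of $G$;
\item $\pi_1(\partial B\setminus G)\to\pi_1(B\setminus G)$ is onto; and
\item every component of $G_+$ and of $G_-$ has an end.
\end{itemize}
By (L2) and rescaling, a block with $n_\pm$ ends of sign $\pm$ can be inserted at any star with $n_\pm$ branches of sign $\pm$. This is a tame change. It alters $\omega$ in a ball but does not alter the smooth manifold $X$.

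An algebraic curve transverse to the line at infinity, with only nodes and stars and with a sign on each component, becomes a block when its ends are straightened. Here the second condition is the Zariski--van Kampen theorem. In coordinates $(u,w)$, inserting the curve $uw=1$ \emph{resolves} a pure node. Inserting generic affine lines turns a star into nodes. The \emph{surplus} of a block having only nodes compares it with generic lines:
\[
s(G)=\delta(G)-\tfrac12\big((n_+-n_-)^2-n_+-n_-\big).
\]

Now let $P$ be a closed component of $D_+$ or $D_-$ that passes only through nodes and has $e(P)\geq0$. Choose a normal vector field $\sigma$ with $e(P)$ zeros, away from the nodes, each modelled in a Darboux chart on the section $w=u$ over $\{w=0\}$. By \emph{parallel copies} of $P$ we mean the graphs of $\lambda_i\sigma$ for distinct small $\lambda_i\in\cee$. Replacing $P$ by such copies, with arbitrary signs, gives a configuration $D'$ with a star at each zero of $\sigma$.

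\begin{lemma}\label{parallellemma}
Let $\nu$ be a thin neighborhood of $P$ containing the copies. The group $\pi_1(X\setminus D')$ is generated by the images of $\pi_1(X\setminus(D\cup\nu))\cong\pi_1(X\setminus D)$ and of the fundamental group of any one punctured normal disk of $P$. If another component crosses $P$ and its meridian is central in $\pi_1(X\setminus D)$, then this meridian is central in $\pi_1(X\setminus D')$.
\end{lemma}

\begin{proof}
Cut out of $\nu$ a bidisk around each node on $P$ and each zero of $\sigma$. The rest of $\nu\setminus D'$ is a bundle of punctured disks over a connected surface, so its group is generated by one fiber and the outer boundary. In each bidisk the complement of $D'$ is a product of two punctured disks or the complement of a star. Its group is generated by its boundary, so the bidisks add only relations. This proves the first claim. For the second, take the normal disk in the bidisk where the other component crosses $P$. By the product structure the meridian commutes with the group of this disk.
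\end{proof}

\subsection{Removing nodes}

\begin{lemma}\label{tubelemma}
Let $D$ be a configuration with only nodes. Suppose that $\Gamma\neq\emptyset$, that $D_+$ and $D_-$ are connected, and that $\delta(D)\geq0$. Then isotopies and tame changes turn $D$ into a folded symplectic surface $\Sigma=\Sigma_+\cup\Sigma_-$ of genus $g(D)$ in the class $[D]$, with $\Sigma_+$ and $\Sigma_-$ connected.
\end{lemma}

\begin{proof}
We show how to cancel a mixed node against a pure one. Let $\varepsilon$ be the sign of the pure node. The two nodes provide two branches of sign $\varepsilon$, one crossing $D_+$ and the other crossing $D_-$. Fix a zero circle and a small $z_0>0$. Since $D_\pm$ is connected, the crossing point on $D_\pm$ is joined to the point $t=r=0$, $z=\pm z_0$ by an arc in the interior of $D_\pm$ that avoids the other nodes. A neighborhood of this arc is a symplectic product of a disk in $D_\pm$ with a small normal disk. Take a Hamiltonian on the first factor whose flow moves the point along the arc, and multiply it by a radial cutoff on the second factor. The resulting isotopy preserves the disk in $D_\pm$ and drags the crossing branch to the end of the arc. By (L1) we may then suppose that the two branches contain the disks
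\[
\{t=0,\ z=\pm z_0,\ r\leq\rho\},
\]
which are $\omega$-orthogonal to $A$. For small $\rho$, no sheet other than $A$ comes between these disks.

In the $(r,z)$ half-plane consider the path through
\[
(\rho,-z_0),\quad(\rho/2,-z_0),\quad(\rho/2,z_0),\quad(\rho,z_0).
\]
The function $zr^2$ has positive derivative along each segment, and the corners can be rounded keeping this property. Replace the two disks by the annulus in $\{t=0\}$ obtained by rotating this path. By \eqref{model} the annulus is symplectic. It misses $A$, so both nodes have disappeared, and the class $[D]$ is unchanged.

The change is tame. In a box around it the complement of $A$ is the product of the $\phi$-circle with a 3-cell, and we have replaced two radial arcs in the cell by one unknotted arc. The old complement retracts to its boundary, and the new one has group $\zee^2$, generated by meridians on the boundary.

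This move lowers $p$ and $q$ by one and $\chi$ by two. Repeat it until $q=0$, and then resolve the remaining nodes. Neither operation changes $g(D)$.
\end{proof}

\section{Rim Surgery on Folded Surfaces}\label{rimsec}

We recall the results that we need. Let $Z$ be the exterior of a surface $\Sigma\subset X$. The preimage $T\subset\partial Z$ of a simple closed curve on $\Sigma$ is a \emph{rim torus}. Rim surgery gives a surface $\Sigma_K$ of the same genus and class, whose exterior $Z_K$ is obtained from $Z$ by knot surgery along a copy of $T$ pushed into the interior. If $Z$ is simply connected, so is $Z_K$ \cite{FSrim}. Collapsing the exterior of $K$ onto a solid torus identifies the homology of any knot surgery manifold with that of the original.

By a theorem of Boyer \cite{Boyer} (see also \cite{Sunukjian}), homologous surfaces of the same genus with simply connected complements in a closed simply connected 4-manifold are topologically isotopic.

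For a closed oriented 4-manifold $M$ with $b^+(M)>1$, regard the Seiberg--Witten invariant $SW_M$ as an element of the group ring of $H_2(M;\zee)/\mathrm{torsion}$. If $M$ is symplectic then $SW_M\neq0$, because the canonical class has coefficient $\pm1$ \cite{Tsymp}. If $T\subset M$ is a torus of square zero with $[T]\neq0$ in $H_2(M;\arr)$, then
\begin{equation}\label{knotsurg}
SW_{M_K}=\pm\Delta_K(e^{2[T]})\,SW_M .
\end{equation}
This is the formula of \cite{FSknot}. In this generality it follows from the product formula of \cite[Theorem 1.1]{Ttori} together with \cite{MT}.

In the next proof, the passage from a foliation to a closed symplectic manifold follows \cite{KM}. Perturbing a form so that tori in the boundary become symplectic is a familiar device for weak fillings; compare \cite{NW}.

\begin{prop}\label{embedprop}
Let $\Sigma\subset X$ satisfy the hypotheses of Theorem \ref{foldthm}, and let $Z$ be its exterior. There are a rim torus $T$ and a nonempty open subset of $H^2(Z;\arr)$ with the following property. Each class in this subset is the restriction of the symplectic class of a closed symplectic manifold $M\supset Z$ with $b^+(M)>1$, in which $T$ is symplectic.
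\end{prop}

\begin{proof}
Let $\Gamma_1,\ldots,\Gamma_k$ be the zero circles. If there are none, let $\Gamma_1$ be any nonseparating curve on $\Sigma$, and choose coordinates near it with $\omega=dt\wedge dz+r\,dr\wedge d\phi$. In either case $\Sigma=\{r=0\}$ near $\Gamma_i$, and $\omega$ vanishes on the tori on which $z$ and $r$ are constant.

Extend these coordinates to a tubular neighborhood of $\Sigma$ with structure group $SO(2)$. Choose a flat connection $\theta$ over the open surface $\Sigma\setminus\bigcup\Gamma_i$, and fix a small $z_0>0$. Let $Y=\partial Z$ be the circle bundle of radius $\rho$. As $\rho\to0$ the horizontal planes in $Y$ converge to the tangent planes of $\Sigma$. So for small $\rho$ the 3-form $\theta\wedge\omega$ is nowhere zero on $Y$ outside the collars $\{|z|<z_0\}$. Also $dz\wedge\omega=0$ on the collars $\{|z|\leq3z_0\}\subset Y$.

Since $X$ is simply connected, the map $H_1(\Sigma)\cong H_3(X,Z)\to H_2(Z)$ is injective. The $\Gamma_i$ are nonseparating, so their rim tori are nonzero in $H_2(Z;\arr)$. Hence there is a closed 2-form $\eta$ on $Z$ that restricts to $c_i\,dt\wedge d\phi$, with $c_i\neq0$, on the $i$th collar $\{|z|\leq 3z_0\}\subset Y$. Put $\Omega=\omega+\epsilon\eta$. For small $\epsilon>0$ this form is symplectic on $Z$, the form $\theta\wedge\Omega$ is nowhere zero on $Y\setminus\{|z|<z_0\}$, and $dz\wedge\Omega$ is nowhere zero on $\{|z|\leq3z_0\}$.

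Define a 1-form $\vartheta=a\,\theta+b\,dz$ on $Y$ as follows. On the collars, $a$ and $b$ depend only on $z$. The function $a$ vanishes for $|z|\leq z_0$, equals $\pm1$ outside $\{|z|<2z_0\}$, and satisfies $a\,\theta\wedge\Omega\geq0$. The function $b$ is supported in $\{|z|<3z_0\}$, is nonzero for $|z|\leq2z_0$, and satisfies $b\,dz\wedge\Omega\geq0$. Then $\vartheta\wedge\Omega>0$. Moreover $d\vartheta=a'\,dz\wedge\theta$, so $\vartheta\wedge d\vartheta=0$. Thus $\ker\vartheta$ is a smooth foliation with $\Omega$ positive on the leaves.

Since $g\geq1$, the manifold $Y$ is not $S^1\times S^2$. By \cite{ET} the foliation is a $C^0$ limit of positive contact structures. So $(Z,\Omega)$ is a weak symplectic filling, and the rim torus $T$ over $\Gamma_1$ is symplectic. Both properties persist when any small closed form is added to $\Omega$, which gives an open set of classes. Every weak filling embeds symplectically in a closed symplectic manifold \cite{Eliashberg,Etnyre}. Finally, push a copy of $T$ slightly out of $Z$ and form the symplectic sum \cite{Gompf} with an elliptic $K3$ surface along it. This makes $b^+>1$.
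\end{proof}

\begin{proof}[Proof of Theorem \ref{foldthm}]
Choose a basis of $H^2(Z;\arr)$ in the open set of Proposition \ref{embedprop}, and let $M_i=Z\cup W_i$ be the corresponding closed manifolds. Every nonzero class in $H_2(Z;\arr)$ is nonzero in some $M_i$. The same is therefore true of $Z_K$ and the manifolds $M_{i,K}=Z_K\cup W_i$. By \eqref{knotsurg}, each $SW_{M_{i,K}}$ is nonzero.

Fix $K$, and suppose that $\psi:Z_J\to Z_K$ is an orientation-preserving diffeomorphism for another knot $J$. The class $\psi_*[T]$ is nonzero in $H_2(M_{i,K};\arr)$ for some $i$. Using $\psi$ to glue the boundaries, we have $M_{i,K}\cong Z_J\cup_\psi W_i$. This is the result of knot surgery, with the knot $J$, on an essential torus in $Z\cup_\psi W_i$. By \eqref{knotsurg},
\[
\Delta_J(e^{2\psi_*[T]})\quad\text{divides}\quad SW_{M_{i,K}} .
\]
Newton polytopes add under multiplication. So the degree of $\Delta_J$ is bounded in terms of the Newton polytopes of the finitely many $SW_{M_{i,K}}$, independently of $J$ and $\psi$.

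Let $K_n$ be the $(2,2n+1)$ torus knot. We have shown that each oriented diffeomorphism type occurs only finitely often among the $Z_{K_n}$, and so the same holds for unoriented types. A subsequence of the surfaces $\Sigma_{K_n}$ thus has exteriors distinct from one another and from $Z$. By Boyer's theorem they are topologically isotopic to $\Sigma_0$.
\end{proof}

\section{Multisections of broken pencils}\label{pencilsec}

\subsection{Admissible pencils}
We regard a broken Lefschetz pencil on $X$ as a map $f:\tX\to S^2$, where $\tX$ is a blowup of $X$ whose exceptional spheres $E_1,\ldots,E_m$, $m\geq1$, are sections. The critical set consists of Lefschetz points and circles of indefinite folds. A fold circle is \emph{untwisted} if near it $f$ is the map $(t,Q)$ of Section \ref{nssec} followed by an immersion of an annulus. Otherwise it is \emph{twisted}, and the model is the same with the identification $(t,x,y,z)\sim(t+2\pi,x,-y,-z)$.

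Let $X^*\subset\tX$ be the set of regular points. Call $f$ \emph{admissible} if all fold circles are untwisted, the critical values form finitely many disjoint embedded circles and points, and the submersion $X^*\to S^2$ has connected fibers. We write $\Gamma$ for the union of the fold circles.

We use three local moves of Lekili \cite{Lekili}. \emph{Birth} creates a circle with two cusps, and \emph{wrinkling} replaces a Lefschetz point by a circle with three cusps. In both cases the fiber inside the circle gains a handle. \emph{Unsinking} replaces a cusp by a fold and a Lefschetz point on the side of higher genus, with nonseparating vanishing cycle.

\begin{lemma}\label{pencillemma}
Every class of positive square in a closed oriented 4-manifold is the fiber class of an admissible pencil.
\end{lemma}

\begin{proof}
By \cite[Corollary 6.6 and its proof]{BSaeki}, there is a pencil with this fiber class, connected fibers and embedded critical image. Wrinkle each Lefschetz point with separating vanishing cycle and unsink the cusps. All vanishing cycles are now nonseparating, so $X^*\to S^2$ has connected fibers.

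It remains to trade each twisted circle for two untwisted ones. The analogous trade for near-symplectic forms goes back to Luttinger; see \cite{Perutz}. In the twisted model replace $Q$ by
\[
Q+\chi(x^2+z^2)\,k(y).
\]
Here $\chi$ is a cutoff function equal to $1$ near $0$. The function $k\geq0$ is small, even and supported near $0$, with $k(0)=0$, and the only critical points of $k(y)-y^2/2$ are a nondegenerate minimum at $0$ and nondegenerate maxima at $\pm y_0$. The new function is invariant under $(x,y,z)\mapsto(x,-y,-z)$ and has exactly three critical points. At the origin, the one-dimensional negative eigenspace of the Hessian is the $x$-axis, which is fixed, so this circle is untwisted. The points $(0,\pm y_0,0)$ sweep out one circle that runs twice around, and it too is untwisted.

In the ball, the negative level sets are still annuli. Between the two critical values the level sets are two disks joined by two tubes, and above them they are two disks as before. So the regular parts of the fibers remain connected.
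\end{proof}

For an admissible pencil, \emph{every point of $X^*$ lies on a smooth section homotopic to $E_1$}. Indeed, join the point to $E_1$ by a path in the regular part of its fiber, and move $E_1$ by a vertical vector field supported near the path.

Consider a compact oriented immersed surface in $\tX$ that is either closed, or has boundary $\Gamma$ and equals $A_+$ or $A_-$ near it, and whose interior lies in $X^*$. Call it \emph{positive} if at each interior point either $f$ restricts to an orientation-preserving local diffeomorphism, or the oriented tangent plane is that of the fiber. The following is a version of the Thurston--Gompf construction in \cite{ADK}.

\begin{lemma}\label{thurstonlemma}
Given an admissible pencil and finitely many positive surfaces, there is a near-symplectic form on $\tX$ with zero set $\Gamma$ that is positive, away from $\Gamma$, on these surfaces and on all fibers.
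\end{lemma}

\begin{proof}
Let $\varpi$ be the pullback of an area form on $S^2$. Choose positively oriented coordinates near each fold circle so that $\varpi=h(t,Q)\,dt\wedge dQ$ with $h>0$. Let $\tau_0$ be an exact form equal to $d(zr^2)\wedge d\phi$ near the folds and to the standard K\"ahler form near the Lefschetz points. It is positive on the regular parts of the fibers in an open neighborhood $N$ of the critical set.

A section has a tubular neighborhood in $X^*$ whose normal disks lie in fibers. So it has a Thom form, supported in $X^*$, that is nonnegative on fibers and positive on them near the section. A finite sum $\tau_1$ of such forms is positive on fibers outside $N$. For small $\epsilon>0$, the form $\tau=\tau_1+\epsilon\tau_0$ is positive on all fibers of $X^*$.

Put $\omega=\tau+\lambda\varpi$. For every $\lambda>0$, on a fixed neighborhood of the critical set, $\omega$ has the form \eqref{model} at the folds and is K\"ahler at the Lefschetz points. Elsewhere $\omega^2=\tau^2+2\lambda\,\tau\wedge\varpi$ is positive for large $\lambda$. On a positive surface $\varpi\geq0$, and $\tau>0$ at the interior points where $\varpi=0$. So $\omega$ is positive on it for large $\lambda$, by \eqref{model} near $\Gamma$ and by compactness elsewhere.
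\end{proof}

\subsection{Surfaces bounded by the zero circles}

\begin{prop}\label{multiprop}
Let $X$ be closed and simply connected, let $f$ be an admissible pencil on $X$, and let $\beta_j\in H_2(X;\zee)$ be finitely many classes. There are a near-symplectic form on $X$ with zero set $\Gamma$ and a configuration $S_+\cup S_-\cup F\cup\bigcup C_j$ with only nodes, such that:
\begin{enumerate}
\item[(a)] $S_\pm$ is connected, has sign $\pm$ and has boundary $\Gamma$, and $F$ is isotopic to a regular fiber;
\item[(b)] $C_j$ is closed and connected, $e(C_j)\geq0$, and $[C_j]-\beta_j$ is a multiple of $[F]$;
\item[(c)] $F$ and each $C_j$ meet both $S_+$ and $S_-$;
\item[(d)] the meridian of $S_+$ is central in the fundamental group of the complement of the configuration.
\end{enumerate}
The fiber $F$ may be taken over any component of the set of regular values. A fiber through a Lefschetz point may be included as a further component.
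\end{prop}

\begin{proof}
We work in $\tX$ until the last step.

\emph{Step 1: branched covers.} Orient the annuli $A_\pm$ by $f$. Since $X^*$ is simply connected, we can cap off their outer boundary circles by immersed disks in $X^*$; call the results $S_\pm$. Represent $\beta_j$ by a surface $C_j\subset X^*$.

We apply Alexander's trick to each of these surfaces. After a perturbation, the restriction of $f$ has only folds and cusps in the interior. So, away from a collar of $\Gamma$, the surface has an arbitrarily fine triangulation such that $f$ embeds each triangle. A small triangle $\Delta$ is close to a smooth section homotopic to $E_1$, and hence is part of a continuous section $S^2\to X^*$ in that homotopy class. If $f|_\Delta$ reverses orientation, replace $\Delta$ by the rest of this section. The surface is now continuously mapped to $\tX$, and its projection to $S^2$ is an orientation-preserving homeomorphism on each triangle. The projection is thus locally a branched covering on the interior. Finally, add two copies of $E_1$ to each surface. All classes have changed by multiples of $[E_1]$.

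\emph{Step 2: smoothing.} Choose a fiberwise complex structure on $X^*$. The effective divisors of a given degree in the fibers form a smooth manifold that submerses onto $S^2$, with charts given by the coefficients of monic polynomials. Away from $f(\Gamma)$, each of our surfaces is a continuous section of such a space. Over a thin neighborhood of $f(\Gamma)$ the same is true once the sheets $A_\pm$, which are disjoint from the other sheets there, are set aside. Approximate these sections by generic smooth ones, first near $f(\Gamma)$ and then elsewhere.

A generic section meets the discriminant transversely and only in its smooth stratum. So each surface is now embedded, and is positively transverse to the fibers except at finitely many branch points. In suitable oriented coordinates, $u$ on the fiber and $w$ on the base, a branch point is $u^2=w$ (\emph{positive}) or $u^2=\bar w$ (\emph{negative}). The surfaces meet each other and the $E_i$ in transverse double points, of either sign. The branch points and double points lie in distinct regular fibers.

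\emph{Step 3: extra branch points.} In each component of $S^2\setminus f(\Gamma)$ choose a small disk $U$ over which everything is a product, and a point $b\in U$. Suppose an embedded arc in the fiber $F_b$ joins two points of $S_+$ and otherwise misses all the surfaces and the $E_i$. On a disk neighborhood of the arc choose a coordinate in which the two sheets are $u^2=1$. Over a small disk in $U\setminus\{b\}$ replace them by $u^2=\psi(w)$, where $|\psi|\leq1$, $\psi=1$ near the boundary, and $\psi$ has two nondegenerate zeros. This joins the two sheets and creates one branch point of each sign. The local group of the complement at the positive branch point is $\zee$. So the meridians at the two ends of the arc, compared along the arc, become equal. This relation involves only the fibers over a path from $b$ to the positive branch value, and all later changes will be made away from these paths. Finitely many arcs can be treated, using disjoint disks in $U$.

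Choose a disk $\Delta\subset F_b$ containing $S_+\cap F_b$ and no point of the other surfaces or of the $E_i$. First use a chain of arcs in $\Delta$ through all points of $S_+\cap F_b$. The group of the punctured disk then has cyclic image, generated by a meridian $\mu$. The group of the punctured fiber is generated by that of the punctured disk and by finitely many loops $\gamma$, each an embedded arc outside $\Delta$ closed up inside $\Delta$. Extend each such arc within $\Delta$ to an embedded arc between two points of $S_+$, and use these arcs too. This gives $\gamma\mu\gamma^{-1}=\mu$. Consequently:
\begin{enumerate}
\item[$(*)$] Any two positively oriented meridians of $S_+$ that lie in $F_b$, tails included, and have the same base point are equal in the group of the complement.
\end{enumerate}
Also use a chain of arcs through the points of $S_-\cap F_b$. Over each component of $S^2\setminus f(\Gamma)$ all sheets of $S_\pm$ are now joined, and some sheet continues across each circle of $f(\Gamma)$. So $S_+$ and $S_-$ are connected.

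\emph{Step 4: removing negative points.} At a negative branch point or negative double point there are coordinates in which one sheet, not part of an $E_i$, is $\bar w=u^k$, with $k=2$ or $k=1$ respectively. In the second case the other sheet is $u=0$. Tube the first sheet to the fiber $\{w=0\}$ by the annulus
\[
(u,w)=\big(\rho_1(s)e^{-i\phi},\ \rho_2(s)e^{ik\phi}\big).
\]
Here $(\rho_1,\rho_2)$ is a small embedded curve with $\rho_1>0$. It comes in along $\rho_2=0$ with $\rho_1'<0$, has $\rho_2'>0$ wherever $\rho_2>0$, and goes out along $\rho_2=\rho_1^k$. With the orientation $ds\wedge d\phi$ the annulus is positive, and it misses $\{u=0\}$. The added fiber meets all other sheets positively. After doing this at every negative point, we have positive immersed surfaces all of whose double points, including those on the $E_i$, are positive. The classes have changed by multiples of the fiber.

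\emph{Step 5: the meridian.} Adjoin finitely many generic regular fibers, and the Lefschetz fiber if desired. Let $W$ be the complement of all the surfaces and the $E_i$. Let $W'\subset W$ be obtained by deleting the fibers through branch points, double points and Lefschetz points, and those used in Step 4. The map $\pi_1(W')\to\pi_1(W)$ is onto.

Over each component of $S^2\setminus f(\Gamma)$, with finitely many points removed, $W'$ is a fiber bundle. So $(*)$ holds in $\pi_1(W)$ for every regular fiber of $W'$. A fiber of $W'$ over $f(\Gamma)$ is connected and contains meridians of $S_+$. These persist in nearby regular fibers, so $(*)$ holds there as well. Thus each $p\in W'$ carries a well-defined meridian $\mu(p)\in\pi_1(W,p)$. By the same persistence, $\mu(p)$ is preserved by transport along short paths in $W'$, and hence along all paths in $W'$. It therefore commutes with the image of $\pi_1(W')$, so it is central.

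\emph{Step 6: blowing down.} Apply Lemma \ref{thurstonlemma} to our surfaces and the $E_i$. By (L1), the sheets crossing $E_i$ can be made fibers of a standard neighborhood of $E_i$. Blowing down symplectically gives a configuration in $X$ with a star at each base point and with complement diffeomorphic to $W$. Replace the stars by generic lines. Each adjoined regular fiber now has normal Euler number $m>0$, and it meets $S_\pm$ and every component of every $C_j$. Keep one as $F$. Add enough of the others, at least one, to each $C_j$ to make $e(C_j)\geq0$, and resolve nodes to make $C_j$ connected. By \eqref{square}, resolving only increases $e(C_j)$. These changes are tame, so (d) holds.
\end{proof}

\section{Gaining nodes}\label{gainsec}

By adding parallel copies of $F$ and the $C_j$ we can give the configuration any homology class $\alpha$. By \eqref{square}, however, Lemma \ref{tubelemma} requires $e(D)\leq\alpha^2$, and we have no control over $e(D)$. We remedy this with blocks of large surplus.

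\begin{lemma}\label{kinklemma}
There is a block $G\cup P$ with nonempty zero set, in which the component $P$ is an immersed plane of sign $+$ with exactly one self-intersection and with end $\{w=0\}$. The normal field $u^2\partial_w$ on this end extends to a nowhere zero normal field on $P$.
\end{lemma}

\begin{proof}
Start with the pencil of lines on $\cee P^2$, perform a birth away from $E_1$, and unsink the two cusps. The regular fibers are tori over a small disk and spheres outside it. Let $L$ be one of the original lines, far from the disk. Let $\overline P$ be one of the two Lefschetz fibers, an immersed sphere with one node.

We claim that $W=\cee P^2\setminus(L\cup\overline P)$ has cyclic fundamental group, generated by the meridian of $\overline P$. Deleting the critical set does not affect $\pi_1(W)$, and leaves a submersion onto an annulus with connected fibers. So it suffices to show that loops in fibers are nullhomotopic in $W$. A loop in a singular fiber can be pushed into a regular one. The regular fibers are planes or punctured tori. The group of the punctured torus is generated by the vanishing cycles of the two fold arcs created by the birth, since these meet once, and both bound disks in $W$. This proves the claim.

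Make the pencil admissible as in Lemma \ref{pencillemma}, which does not affect $L$ or $\overline P$. Apply Proposition \ref{multiprop} with no classes $\beta_j$, with $F=L$, and with $\overline P$ included. The surface $S=S_+\cup S_-$ is connected and its meridian is central. By the claim, the group of the complement of $S\cup\overline P\cup L$ is generated by this meridian and any one meridian of $\overline P$.

After rescaling, a neighborhood of $L$ is symplectomorphic to a neighborhood of the line at infinity in the standard $\cee P^2$. By uniqueness of tubular neighborhoods, a restriction of this map extends to a diffeomorphism of $\cee P^2$. By (L1) we can suppose that near $L$ the other surfaces agree with lines through the origin. Thus $\cee P^2\setminus L$ is an open ball, near whose boundary the form is standard and the surfaces are complex lines. Extend these to $\cee^2$, and let $G$ and $P$ be the surfaces obtained from $S$ and $\overline P$. Since $S_\pm$ and $\overline P$ meet $L$, every component has an end and both generators of the group come from the boundary sphere. So $G\cup P$ is a block. A unitary change of coordinates makes the end of $P$ equal to $\{w=0\}$.

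Extend $u^2\partial_w$ to a generic normal field on $P$. The algebraic intersection number of $P$ with the resulting pushoff is the linking number at infinity, which is $2$. The node of $P$ accounts for $2$. So the zeros of the field sum to zero and can be cancelled.
\end{proof}

The arrangement in the next proof is modelled on Elekes' examples for the Szemer\'edi--Trotter theorem \cite{Elekes}.

\begin{lemma}\label{surpluslemma}
For every $R$ there is a block $H$ with only nodes and with nonempty zero set, having $n\geq1$ ends of each sign and $s(H)\geq Rn$.
\end{lemma}

\begin{proof}
Fix an integer $k$, and consider the $N=9^3k^6$ conics
\[
w=au^2+bu+c,\qquad 1\leq a\leq9k,\quad 1\leq b\leq9k^2,\quad 1\leq c\leq9k^3,
\]
with $a,b,c$ integers. Give them all the sign $+$. \emph{Mark} the 1-jets of these conics at $u=1,\ldots,k$. The values are positive integers at most $27k^3$ and the slopes are positive integers at most $27k^2$. So there are at most $k\cdot27k^3\cdot27k^2=N$ marked jets, while each conic has $k$ of them. Two conics with a common 1-jet have different 2-jets there.

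Apply a projective transformation to make the line at infinity generic. Let $n_0$ be the number of ends of the surface $G$ of Lemma \ref{kinklemma}. For each marked jet add $n_0$ generic lines through its point, with the signs of the ends of $G$. Then add generic lines until the total degrees of the two signs have a common value $n$, with $n\leq(2+n_0)N$.

Near each singular point translate the branches by small generic vectors, cutting off where the branches are disjoint. Suppose first that all branches are translated independently. Then components of degrees $d$ and $d'$ meet in $dd'$ nodes, and no component meets itself. Each conic has one node fewer than a pair of lines, so the surplus is $-N$.

Instead, translate together the conics and lines that belong to the same marked jet. By the local Zariski--van Kampen theorem this change is tame. The multiple points are now nodes, except for one point for each marked jet. At such a point there are $n_0$ lines and, in unitary coordinates, $l\geq1$ branches $w=a_iu^2+O(u^3)$ with distinct $a_i$. By (L2) and rescaling we may assume that the block $G\cup P$ is standard outside the unit ball and that the ends of $G$ are these $n_0$ lines. After dilation by $1/\epsilon$ the branches become $w=\epsilon a_iu^2+O(\epsilon^2)$ for $|u|\leq3$.

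Insert the form of the block, replace the lines by $G$, and replace the $i$th branch by the graph over $P$ of $\epsilon a_i\sigma$, where $\sigma$ is the normal field of Lemma \ref{kinklemma}. Interpolate on $2\leq|u|\leq3$. For small $\epsilon$ the new surfaces are symplectic and meet only in nodes. By the proof of Lemma \ref{parallellemma}, the group of their complement in the ball is generated by that of the complement of $G\cup P$ and by one normal disk on the boundary. So this change is tame too. Having done this at every marked jet, straighten the ends to obtain a block $H$.

It remains to count. The $l$ graphs have $l^2$ pure nodes, all near the node of $P$, whereas $l$ independently translated branches have $l(l-1)$. Their signed count of intersections with $G$ is a linking number on the boundary, so it is the same as for the translated branches and lines. Each insertion therefore increases $\delta$ by $l+s(G)$. The numbers $l$ sum to $kN$, so
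\[
s(H)\geq\big(k-1-|s(G)|\big)N .
\]
Since $G$ does not depend on $k$ and $n\leq(2+n_0)N$, the lemma follows on taking $k$ large.
\end{proof}

From now on $X$ is closed and simply connected, $\beta_1,\ldots,\beta_r$ is a basis of $H_2(X;\zee)$, and $\|\cdot\|$ is the maximum norm in this basis.

\begin{prop}\label{genusprop}
Orient $X$, and let $F\in H_2(X;\zee)$ have positive square. There are constants $M\geq1$ and $c\geq2$ such that for every primitive class $\alpha$ there is a polynomial with integer coefficients
\[
\Phi(d,v)=(MdF+v)^2+\ell(v)+\gamma d+g_0,\qquad d\in\zee,\ v\in H_2(X;\zee),
\]
with the following properties.
\begin{enumerate}
\item[(a)] The function $\ell$ is linear, $\|\ell\|$ and $|\gamma|$ are at most $c\|\alpha\|$, and $|g_0|\leq c\|\alpha\|^2$.
\item[(b)] If $d$ is even then $\Phi(d,v)\equiv g_0+\alpha\cdot v\pmod 2$.
\item[(c)] If $d\geq c\|\alpha\|+\max(0,-\alpha^2)$ and $\|v\|\leq d$, then $\alpha$ is represented by a surface of genus $\Phi(d,v)$ that satisfies the hypotheses of Theorem \ref{foldthm} for some near-symplectic form.
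\end{enumerate}
\end{prop}

\begin{proof}
Put $\beta_0=-\beta_1-\cdots-\beta_r$. Apply Lemma \ref{pencillemma} and Proposition \ref{multiprop} to obtain $S_\pm$, a surface $F$ in the given class, and $C_0,\ldots,C_r$ with $[C_j]=\beta_j+n_jF$. Let $m=F^2$ and $b=2\sum|n_j|$. By Lemma \ref{surpluslemma} there is a block $H$ with $n$ ends of each sign and
\begin{equation}\label{budget}
s(H)>(n+2b)(m+2)+2\sum_j\big(e(C_j)+2\big).
\end{equation}
Set $M=n+b$. None of these choices depends on $\alpha$.

The classes of $F$ and the $C_j$ generate $H_2(X;\zee)$. So $S_+\cup S_-$, together with $O(\|\alpha\|)$ parallel copies of these surfaces with suitable signs, has class $\alpha$. Let $D_0$ be this configuration with its stars replaced by generic lines. Then $e(D_0)=O(\|\alpha\|)$ and $g_0:=g(D_0)=O(\|\alpha\|^2)$.

Given $d$ and $v=\sum_{j\geq1}v_j\beta_j$ with $\|v\|\leq d$, put $v_0=0$ and
\[
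a_j=d+v_j\in[0,2d],\qquad a=Md-\sum_jn_ja_j\in[nd,(n+2b)d].
\]
In addition to the copies used for $D_0$, take a family $B$ of $a$ copies of $F$ and $a_j$ copies of $C_j$ with sign $+$, and a second such family with sign $-$. Note that $[B]=MdF+v$, and that the total class is still $\alpha$. Let $D'$ be the result of replacing all stars by generic lines.

We also form a configuration $D$ by treating one star differently. Take one of the $m$ stars formed by the copies of $F$. It has at least $nd$ lines of each sign. Translate its lines so as to leave $d$ stars, each with $n$ lines of each sign, and otherwise only nodes. Insert $H$ at these $d$ stars. By \eqref{square},
\[
\delta(D)=\delta(D')+d\,s(H)=\tfrac12\big(\alpha^2-e(D_0)\big)-am-\sum_ja_je(C_j)+d\,s(H).
\]
Every parallel copy meets both $S_+$ and $S_-$, and every component of $H_\pm$ has an end. So we can make $D_+$ and $D_-$ connected by resolving one pure node for each copy. This preserves $g(D)$ and lowers $\delta$ by $2a+2\sum a_j+O(\|\alpha\|)$. By \eqref{budget}, afterwards
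\[
\delta\geq d+\alpha^2/2-O(\|\alpha\|).
\]
For $c$ large and $d$ as in (c), this is nonnegative. Lemma \ref{tubelemma} then gives a folded symplectic surface $\Sigma$ of genus $g(D)$ in the class $\alpha$.

There are at least $d\geq2$ zero circles and $\Sigma_\pm$ are connected. So no single circle separates $\Sigma$, and the genus is positive. We started with a central meridian, and we have used only isotopies, tame changes, and parallel copies of surfaces that meet $S_+$. By Lemma \ref{parallellemma}, the meridian of $\Sigma$ is central. It normally generates $\pi_1(X\setminus\Sigma)$, so this group is cyclic. It is trivial because $\alpha$ is primitive.

Finally we compute $g(D)$. In $D'$, each of the two new families has $([B]^2-e(B))/2$ nodes of its own, all pure. The nodes between the two families are mixed. Let $I(B)$ be the number of points in which one family meets $D_0$. The corresponding nodes of the two families pair off, with one pure node in each pair. Hence
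\[
g(D')=g_0+[B]^2-e(B)-\chi(B)+I(B).
\]
The last three terms are linear in $a$ and the $a_j$, and so in $(d,v)$, with coefficients $O(\|\alpha\|)$. Each insertion of $H$ changes $g$ by a fixed integer. This gives $\Phi$ and proves (a). Modulo $2$ we have $e(B)\equiv[B]^2$, $\chi(B)\equiv0$ and $I(B)\equiv\alpha\cdot[B]$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{existthm}]
Orient $X$ so that $\alpha^2\geq0$. Then $b^+\geq1$, and Proposition \ref{genusprop} applies. The values $\Phi(d,0)$ give infinitely many genera.

Now let $b_2\geq5$ and $g\geq C\|\alpha\|^2$. We must solve $\Phi(d,v)=g$ with $d\geq c\|\alpha\|$ and $\|v\|\leq d$. The orientation and the class $F$ will be chosen from a finite list, so all implied constants are independent of $\alpha$.

Suppose we are given a sign $\varepsilon$ and a class $v'$ with
\begin{equation}\label{parity}
\|v'\|=O(\|\alpha\|),\qquad g_0+\alpha\cdot v'\equiv g\pmod2 .
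\end{equation}
As a function of $d$, $\Phi(d,v')$ is quadratic with fixed positive leading coefficient, linear coefficient $O(\|\alpha\|)$ and constant term $O(\|\alpha\|^2)$. So for large $C$ there is an even $d$, comparable to $\sqrt g$, such that
\[
g-\Phi(d,v')=\varepsilon R,\qquad 0\leq R=O(d).
\]
By Proposition \ref{genusprop}(b), $R$ is even. For $u$ orthogonal to $F$,
\[
\Phi(d,v'+u)=\Phi(d,v')+u^2+\ell'(u),\qquad\text{where }\ell'(u)=\ell(u)+2v'\cdot u .
\]
It is enough to find such a $u$ with
\begin{equation}\label{remainder}
u^2+\ell'(u)=\varepsilon R,\qquad\|u\|=O(\sqrt d+\|\alpha\|),
\end{equation}
because then $d\geq c\|\alpha\|$ and $\|v'+u\|\leq d$ once $C$ is large.

\emph{Case 1: $b^-=0$ or $b^+=1$.} By Donaldson's theorems \cite{Donaldson}, a definite intersection form is diagonal, and an even one with $b^+=1$ has rank $2$. Odd indefinite unimodular forms are diagonal. So there are orthogonal classes $F,\xi_1,\ldots,\xi_4$ with $F^2=1$ and all $\xi_i^2$ equal to the same $\varepsilon=\pm1$. Since $\alpha$ is primitive, either $0$ or a basis vector will serve as $v'$.

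Put $u=\sum x_i\xi_i$ and $l_i=\varepsilon\ell'(\xi_i)$. The equation in \eqref{remainder} becomes
\[
\sum_{i=1}^4(2x_i+l_i)^2=N,\qquad N=4R+\sum_{i=1}^4l_i^2 .
\]
Let $o$ be the number of odd $l_i$, so that $N\equiv o\pmod4$. We need to write $N$ as a sum of four squares of which exactly $o$ are odd. If $o=1,2$ or $3$, any four-square representation will do. If $o=0$, use a representation of $N/4$. If $o=4$ then $N-1\equiv3\pmod8$, since $R$ is even, and so $N-1$ is a sum of three odd squares. In all cases $|x_i|=O(\sqrt d+\|\alpha\|)$.

\emph{Case 2: $b^+\geq2$ and $b^-\geq1$.} By the classification of indefinite unimodular forms there are two primitive classes of square zero that are distinct modulo $2$. Fix two such classes, and let $\xi$ be one with $\xi\not\equiv\alpha\pmod2$. The lattice $\xi^\perp/\xi$ is nondegenerate, has rank at least $2$, and is not negative definite. So there are orthogonal classes $F,\zeta\in\xi^\perp$ with $F^2>0$ and $\zeta^2\neq0$. Let $\varepsilon$ be the sign of $\zeta^2$.

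As $\alpha\not\equiv0,\xi\pmod2$, some vector in a fixed basis of $\xi^\perp$ pairs oddly with $\alpha$. Take $v'$ to be a multiple of a fixed class dual to $\xi$, plus this vector if necessary, so that \eqref{parity} holds and $\ell'(\xi)\in\{1,2\}$. For $u=2y\zeta+x\xi$ we have
\[
u^2+\ell'(u)=\big(4y^2\zeta^2+2y\,\ell'(\zeta)\big)+x\,\ell'(\xi).
\]
Let $y\geq0$ be the least integer for which $\varepsilon$ times the bracket is at least $R$. Then $y=O(\sqrt d+\|\alpha\|)$, and the bracket differs from $\varepsilon R$ by an even number of size $O(\sqrt d+\|\alpha\|)$. Solving for $x$ gives \eqref{remainder}.
\end{proof}

\begin{remark}\label{fourremark}
If $X$ is indefinite with $b_2=4$, one of its orientations falls under Case 2. With that orientation $\alpha^2$ may be negative, which only raises the lower bound on $d$ in Proposition \ref{genusprop}(c). So Theorems \ref{existthm} and \ref{mainthm} hold for such $X$ for all genera above a threshold depending on the homology class.
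\end{remark}

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{stabthm}]
If a surface has simply connected complement, then $X$ is simply connected and the class $\alpha$ of the surface is primitive. Adding trivial handles changes neither $\alpha$ nor the fundamental group of the complement. So in either theorem we are given a surface $\Sigma_0$ with simply connected complement, whose genus we may take to be one of those provided by Theorem \ref{existthm}. Let $\Sigma$ be the folded symplectic surface of that genus in the class $\alpha$. By Boyer's theorem $\Sigma$ is topologically isotopic to $\Sigma_0$. Theorem \ref{foldthm} gives infinitely many surfaces topologically isotopic to $\Sigma$ with pairwise nondiffeomorphic exteriors. At most one of these exteriors is diffeomorphic to that of $\Sigma_0$. Discard it, and call the remaining surfaces $\Sigma_1,\Sigma_2,\ldots$.
\end{proof}

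\end{document}
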